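\documentclass{amsart}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Bounded ratios of principal minors]
{Bounded Ratios of Principal Minors:\\ Gaussian Vectors and the Entropy Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study multiplicative inequalities among the principal minors of positive definite matrices with $n$ blocks of arbitrary sizes. We prove that all of them are information inequalities if and only if $n\leq3$. Equivalently, jointly Gaussian vectors generate the entropy cone of $n$ continuous random variables exactly when $n\leq3$. This answers a question left open by work of Hassibi and Shadbakht. For four blocks, we obtain an explicit inequality from two approximate factorizations of a product of projections. We also show that the Gaussian cone omits a linear code over every prime field, and we carry both results over to Gaussian quantum states.
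\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main theorems}

The inequalities of \emph{Hadamard}, \emph{Fischer}, and \emph{Koteljanskii} compare products of principal minors. Let $\cP(n)$ be the class of real positive definite matrices whose rows and columns are divided in the same way into $n$ blocks, of any sizes $m_1,\ldots,m_n\geq0$. For $\Sigma\in\cP(n)$ and $S\subseteq[n]$, let $\Sigma[S]$ be the principal submatrix on the blocks in $S$, and put $D_S=\det\Sigma[S]$. An empty determinant equals $1$. The three classical inequalities all follow from $D_{S\cup T}D_{S\cap T}\leq D_SD_T$. If $\Sigma$ is the covariance matrix of jointly Gaussian vectors $X_1,\ldots,X_n$, this is the submodularity of differential entropy, and Cover and Thomas \cite{CT} derived many determinant inequalities in this way.

For blocks of size one, Hall and Johnson \cite{HJ} determined the ratios of products of principal minors that are bounded on $4\times4$ matrices. Their generators include the \emph{Ingleton ratio}
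\[
 \frac{D_3D_4D_{12}D_{134}D_{234}}{D_{13}D_{14}D_{23}D_{24}D_{34}},
\]
which they bounded by $4$. Boege and Bouthat \cite{BB} and Sendov \cite{Sendov} proved that its supremum is $27/16$. Sendov and Yuan \cite{SY} showed that two further ratios of Hall and Johnson are bounded by $1$, and Boege and Bouthat showed that the cone of ratios bounded by $1$ is not polyhedral for $n\geq4$. These statements are about blocks of size one, which correspond to scalar Gaussian variables.

On the side of entropy, Zhang and Yeung \cite{ZY} found an inequality in four variables that does not follow from submodularity. Chan \cite{Chan} proved that a linear inequality holds for all differential entropies if and only if it holds for all discrete entropies and is \emph{balanced}, in the sense defined below. Each such inequality is therefore a determinant inequality for blocks of every size. Hassibi and Shadbakht \cite{HS,SH} proved that Gaussian vectors generate the whole entropy cone of three continuous variables, and they proposed Gaussian vectors as a way to reach this cone for larger $n$. In support of the proposal, Gaussian vectors can violate the Ingleton inequality, while linear codes cannot. Chan, Guo, and Yeung \cite{CGY} used the entropy cone as an outer bound in the study of determinant inequalities and found it to be exact for $n\leq3$. To our knowledge, it has remained open for every $n\geq4$ whether Gaussian vectors generate the entropy cone.

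To state the question precisely, let $w=(w_S)$ be a real vector indexed by the nonempty subsets of $[n]$. We write $w\in\BR(n)$ if $R_w(\Sigma)=\prod_SD_S^{w_S}$ is bounded above on $\cP(n)$. Replacing $\Sigma$ by the blockwise direct sum $\Sigma\oplus\Sigma$ squares $R_w$, so in that case $R_w\leq1$. We call $w$ balanced if $\sum_{S\ni i}w_S=0$ for each $i$. The \emph{entropy function} of discrete random variables $X_1,\ldots,X_n$ of finite entropy assigns to $S$ the Shannon entropy $H(S)$ of $(X_i)_{i\in S}$. Let $K(n)$ consist of the balanced $w$ with $\sum_Sw_SH(S)\leq0$ for all entropy functions $H$.

Dually, let $\cG_n$ be the closed convex cone generated by the functions $h_\Sigma(S)=\log D_S$ with $\Sigma\in\cP(n)$. Let $\cE_n$ be the closed convex cone generated by the entropy functions and the \emph{modular} functions $S\mapsto\sum_{i\in S}a_i$, where $a\in\R^n$. By Chan's theorem, $\cE_n$ is the closed convex cone generated by differential entropies.

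Our first theorem decides the question for every $n$.

\begin{mainthm}\label{thm:main}
Let $n\geq1$. The equality $\BR(n)=K(n)$, or equivalently $\cG_n=\cE_n$, holds if and only if $n\leq3$. For $n\geq4$, every $\Sigma\in\cP(n)$ satisfies
\begin{equation}\label{eq:main}
 \left(\frac{D_3D_4D_{12}D_{123}D_{124}D_{134}D_{234}}
            {(D_{13}D_{14}D_{23}D_{24})^2}\right)^{5}
 \leq\frac{D_{34}}{D_3D_4}.
\end{equation}
The corresponding inequality for entropy functions is false, and it remains false when $5$ is replaced by any larger exponent.
\end{mainthm}

The entropy form of \eqref{eq:main} also holds for every submodular function that satisfies the Ingleton inequality. Thus Gaussian vectors and linear codes together still do not generate $\cE_4$. With more variables, the Gaussian cone omits some linear codes as well.

\begin{mainthm}\label{thm:codes}
Let $p$ be a prime and $n\geq2p+3$. There are $n$ linear forms in independent uniform $\F_p$-valued random variables whose entropy function lies outside $\cG_n$. For $p=2$ and $n=7$, one can take the seven nonzero forms in three bits.
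\end{mainthm}

Both obstructions apply to quantum states.

\begin{maincor}\label{cor:quantum}
The von Neumann entropy function of a bosonic or fermionic Gaussian state, with finitely many modes divided among $n$ parties, belongs to $\cG_n$. For $n\geq4$, the closed convex cone generated by these functions is strictly smaller than the one generated by all quantum states.
\end{maincor}

Our formulation in terms of two cones follows the work of Chen, Gan, Liu, Wang, and Wu \cite{CGLWW} on bounded ratios of Lorentzian polynomials. They prove equality of two cones by a decomposition into $M$-concave functions. To prove strict inclusion, they factor one ratio in two ways, compare the factorizations by a further local inequality, and exhibit a separating function. Our argument for four blocks has a similar shape: the object that we factor twice is a product of two orthogonal projections, and a trace identity makes the comparison. This controls the constant in the Ingleton ratio, which would otherwise grow with the block sizes. Our separating function comes from a construction of Kaced and Romashchenko \cite{KR}. For Theorem~\ref{thm:codes}, we first obtain a bound that is exponential in the size of the matrix and then remove the constant.

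Section~\ref{sec:prelim} sets up the notation and the basic estimates. Section~\ref{sec:three} treats at most three blocks. Section~\ref{sec:counter} constructs the two counterexamples, and Section~\ref{sec:extension} deduces the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set functions and polar cones}

Logarithms are natural. We write unions by juxtaposition, so that $i34$ means $\{i,3,4\}$. For a real function $h$ on the subsets of $[n]$ and pairwise disjoint sets $S,T,U$, put
\[
 I_h(S;T\mid U)=h(SU)+h(TU)-h(STU)-h(U).
\]
We drop $U$ when it is empty and $h$ when it is understood. Expanding both sides verifies the \emph{chain rule}
\[
 I(S;TT'\mid U)=I(S;T\mid U)+I(S;T'\mid TU).
\]
The function $h$ is \emph{submodular} if all the numbers $I_h(S;T\mid U)$ are nonnegative. For an entropy function, they are conditional mutual informations, so they are nonnegative and vanish under conditional independence.

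For $h(\varnothing)=0$, put $\langle w,h\rangle=\sum_Sw_Sh(S)$. A vector is balanced exactly when it annihilates the modular functions. In particular, each functional $h\mapsto I_h(S;T\mid U)$ is balanced. By definition, $\BR(n)$ and $K(n)$ are the polar cones of $\cG_n$ and $\cE_n$. The bipolar theorem then shows that the two equalities in Theorem~\ref{thm:main} are equivalent.

\subsection{Principal minors and projections}

Let $\Sigma\in\cP(n)$ have size $N$, and put $m_S=\sum_{i\in S}m_i$. We regard $\Sigma$ as the Gram matrix of a basis of $\R^N$. Let $V_S$ be the span of the vectors in the blocks in $S$, and let $P_i$ be the orthogonal projection onto $V_i$. Changing the basis within a block adds a modular function to $h_\Sigma$. When we evaluate a balanced functional, we may therefore choose any orthonormal basis in each $V_i$. For matrices, we use the inner product $\langle A,B\rangle=\tr(AB^{\mathsf T})$ and its norm $\|A\|$.

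\begin{lemma}\label{lem:angles}
For $h=h_\Sigma$, the following hold.
\begin{enumerate}
\item[(i)] The function $h$ is submodular. If the projections of $V_S$ and $V_T$ to $V_U^\perp$ are orthogonal, then $I(S;T\mid U)=0$.
\item[(ii)] For distinct $i,j,k$, one has
\[
 \|P_iP_j\|^2\leq I(i;j),\qquad
 \|P_iP_j-P_iP_kP_j\|^2\leq I(i;j\mid k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $V_U^\perp$, and let $P'$ and $P''$ be those onto $QV_S$ and $QV_T$. The quotient $D_{SU}/D_U$ is the Gram determinant of the images under $Q$ of the vectors in the blocks in $S$, and likewise for $T$ and $ST$. By the singular value decomposition, $QV_S$ and $QV_T$ have orthonormal bases $(u_s)$ and $(v_t)$ with $u_s\cdot v_t=\rho_s\delta_{st}$ and $0\leq\rho_s<1$. Computing in these bases gives
\[
 I(S;T\mid U)=-\sum_s\log(1-\rho_s^2)\geq\sum_s\rho_s^2=\|P'P''\|^2.
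\]
This proves (i). For $S=\{i\}$ and $T=\{j\}$, we have $P_iQP_j=(P_iQ)P'P''(QP_j)$. The outer factors are contractions, so $\|P_iQP_j\|\leq\|P'P''\|$. The choices $U=\varnothing$ and $U=\{k\}$ give (ii).
\end{proof}

\subsection{Known inclusions}

We recall two standard facts that locate $\cG_n$; compare \cite{Chan,CGY,HJ}.

\begin{proposition}\label{prop:inclusions}
One has $\cG_n\subseteq\cE_n$, and hence $K(n)\subseteq\BR(n)$. The cone $\cG_n$ contains all modular functions and the rank function of every list of $n$ real vectors.
\end{proposition}

\begin{proof}
Round each coordinate of a Gaussian vector with covariance $\Sigma$ down to a multiple of $\delta$. As $\delta\to0$, the entropy function of the rounded blocks is
\[
 H_\delta(S)=\tfrac12h_\Sigma(S)+m_S\log\bigl(\sqrt{2\pi e}/\delta\bigr)+o(1).
\]
The middle term is modular, so $h_\Sigma\in\cE_n$.

Diagonal matrices give all modular functions. If $G$ is the Gram matrix of $n$ vectors with rank function $r$, then $h_{G+\varepsilon\Id}(S)/\log(1/\varepsilon)$ tends to $r(S)-|S|$ as $\varepsilon\to0$. Thus $r\in\cG_n$.
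\end{proof}

\section{Equality for at most three blocks}\label{sec:three}

The following result is due to Hassibi and Shadbakht \cite{HS,SH}. We include a short proof by decomposition into rank functions.

\begin{proposition}\label{prop:three}
For $n\leq3$, one has $\cG_n=\cE_n$.
\end{proposition}

\begin{proof}
For $A\subseteq[n]$, put $r_{A,k}(S)=\min\{|S\cap A|,k\}$. This is the rank function of generic vectors in $\R^k$ indexed by $A$, together with zero vectors outside $A$. By Proposition~\ref{prop:inclusions}, it is enough to write each entropy function $H$ as a modular function plus a nonnegative combination of these functions.

For $n=1$, the function $H$ is modular. For $n=2$, the function $H-I_H(1;2)r_{12,1}$ is modular. For $n=3$, the number $t=I_H(i;j)-I_H(i;j\mid k)$ does not depend on the ordering $i,j,k$ of the indices. Together with the three numbers $I_H(i;j)$, it determines $H$ up to a modular function. Comparing these four numbers shows that, up to a modular function, $H$ equals
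\[
 t\,r_{123,1}+\sum_{i<j}I_H(i;j\mid k)\,r_{ij,1}
 \qquad\text{and also}\qquad
 -t\,r_{123,2}+\sum_{i<j}I_H(i;j)\,r_{ij,1}.
\]
The first combination is nonnegative if $t\geq0$, and the second if $t\leq0$.
\end{proof}

\section{Counterexamples for four blocks and for linear codes}\label{sec:counter}

\subsection{Four blocks}

For a function $h$ on the subsets of $[4]$, put
\[
 J(h)=I_h(3;4\mid1)+I_h(3;4\mid2)+I_h(1;2)+I_h(1;2\mid3)+I_h(1;2\mid4).
\]
The fraction in parentheses in \eqref{eq:main} is $\exp(-J(h_\Sigma))$, and the right side is $\exp(-I_{h_\Sigma}(3;4))$.

\begin{theorem}\label{thm:four}
For every $\Sigma\in\cP(4)$, one has $I_{h_\Sigma}(3;4)\leq5J(h_\Sigma)$. For every $\lambda>0$, some entropy function $H$ satisfies $I_H(3;4)>\lambda J(H)$.
\end{theorem}

We start with the two factorizations.

\begin{lemma}\label{lem:two}
For $\Sigma\in\cP(4)$ and $h=h_\Sigma$, one has
\[
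 \|P_3P_4\|^2\leq I(3;4\mid1)+I(3;4\mid2)
   +3\bigl(I(1;2)+I(1;2\mid3)+I(1;2\mid4)\bigr).
\]
\end{lemma}

\begin{proof}
Put
\begin{align*}
 M&=P_3P_4,& A&=P_3P_1P_4,& B&=P_3P_2P_4,\\
 M'&=P_1P_2,& A'&=P_1P_4P_2,& B'&=P_1P_3P_2.
\end{align*}
Thus $A$ and $B$ are approximate factorizations of $M$ through $V_1$ and $V_2$. Expanding $\|M-A-B\|^2\geq0$ gives
\[
 \|M\|^2\leq\|M-A\|^2+\|M-B\|^2+2\langle A,B\rangle.
\]
By cyclicity of the trace,
\[
 \langle A,B\rangle=\tr(P_3P_1P_4P_2)=\tr(P_1P_4P_2P_3)=\langle A',B'\rangle.
\]
We write $A'+B'=2M'+(A'-M')+(B'-M')$ and apply the Cauchy--Schwarz inequality with the coefficients $2,1,1$. This yields
\[
 2\langle A',B'\rangle\leq\tfrac12\|A'+B'\|^2
 \leq3\bigl(\|M'\|^2+\|M'-A'\|^2+\|M'-B'\|^2\bigr).
\]
Lemma~\ref{lem:angles}(ii) bounds each of the five remaining squared norms by the corresponding term in the statement.
\end{proof}

Next we bound the Ingleton ratio in terms of $\|P_3P_4\|^2$. We use the five-variable inequality of Makarychev, Makarychev, Romashchenko, and Vereshchagin \cite{MMRV}. The case that we need follows from submodularity alone, and we give the argument.

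\begin{lemma}\label{lem:mmrv}
Suppose that $h$ is submodular on the subsets of $[5]$ and $I(5;12\mid34)=0$. Then
\[
 I(3;4)\leq I(3;4\mid1)+I(3;4\mid2)+I(1;2)+E,
\]
where $E=I(3;4\mid5)+I(5;3\mid4)+I(5;4\mid3)$.
\end{lemma}

\begin{proof}
Every step uses the chain rule and nonnegativity. For $i\in\{1,2\}$, the hypothesis gives $I(5;i\mid34)=0$, so $I(5;34)=I(5;i)+I(5;34\mid i)$. We also have
\[
 I(5;1)+I(5;2)\leq I(1;2)+I(5;12)\leq I(1;2)+I(5;34).
\]
Together these give
\begin{equation}\label{eq:mmrv1}
 I(5;34)\leq I(1;2)+I(5;34\mid1)+I(5;34\mid2).
\end{equation}
Next, $I(5;3\mid i4)\leq I(5;i3\mid4)=I(5;3\mid4)$, and the same holds with $3$ and $4$ interchanged. Hence
\begin{equation}\label{eq:mmrv2}
\begin{aligned}
 I(5;34\mid i)&=I(5;3\mid i)+I(5;4\mid i3)\\
 &\leq I(3;4\mid i)+I(5;3\mid i4)+I(5;4\mid i3)\\
 &\leq I(3;4\mid i)+I(5;3\mid4)+I(5;4\mid3).
\end{aligned}
\end{equation}
It remains to substitute \eqref{eq:mmrv1} and \eqref{eq:mmrv2} into the identity
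\[
 I(3;4)=I(5;34)+I(3;4\mid5)-I(5;3\mid4)-I(5;4\mid3).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ingleton}
For $\Sigma\in\cP(4)$ and $h=h_\Sigma$, one has
\[
 I(3;4)\leq I(3;4\mid1)+I(3;4\mid2)+I(1;2)+\tfrac43\|P_3P_4\|^2.
\]
\end{lemma}

\begin{proof}
Choose orthonormal bases $(u_s)$ of $V_3$ and $(v_t)$ of $V_4$ with $u_s\cdot v_t=\rho_s\delta_{st}$ and $0\leq\rho_s<1$. Then $\|P_3P_4\|^2=\sum_s\rho_s^2$. For each $s$ with $\rho_s\geq5/8$, enlarge the ambient space by a new unit vector $e_s$ orthogonal to all previous vectors, and put
\[
 z_s=\frac{\rho_s}{1+\rho_s}(u_s+v_s)
     +\Bigl(1-\frac{2\rho_s^2}{1+\rho_s}\Bigr)^{1/2}e_s.
\]
The coefficient of $e_s$ is positive, and $u_s,v_s,z_s$ are unit vectors with pairwise inner products $\rho_s$. Taking the $z_s$ as a fifth block extends $\Sigma$ to a matrix in $\cP(5)$. The projection of $V_5$ to $V_{34}^\perp$ is spanned by the $e_s$. By Lemma~\ref{lem:angles}(i), the hypotheses of Lemma~\ref{lem:mmrv} hold.

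The Gram matrix of blocks $3,4,5$ is a direct sum over the indices $s$, so $E$ is a sum of contributions from these indices. Unpaired basis vectors contribute zero. If $\rho=\rho_s\geq5/8$, the Gram determinant of $u_s,v_s,z_s$ is $(1-\rho)^2(1+2\rho)$, and the contribution is
\[
 3\log\frac{(1-\rho^2)^2}{(1-\rho)^2(1+2\rho)}
 =3\log\Bigl(1+\frac{\rho^2}{1+2\rho}\Bigr)
 \leq\frac{3\rho^2}{1+2\rho}\leq\frac43\rho^2.
\]
If $\rho<5/8$, then $\rho^2<2/5$, and the contribution is
\[
 -\log(1-\rho^2)\leq\rho^2+\frac{\rho^4}{2(1-\rho^2)}\leq\frac43\rho^2.
\]
Thus $E\leq\frac43\|P_3P_4\|^2$.
\end{proof}

The separating function is given by a line and a parabola that meet in two points. This example is due to Kaced and Romashchenko \cite{KR}, who used it to show that certain conditional information inequalities do not come from unconditional ones. We take the parabola to be monic.

\begin{lemma}\label{lem:parabola}
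Let $q$ be a prime power. Choose $x,x'\in\F_q$ and a polynomial $\ell\in\F_q[t]$ of degree at most one, independently and uniformly. Let $H$ be the entropy function of
\[
 X_1=(x,\ell(x)),\quad X_2=(x',\ell(x')),\quad X_3=\ell,\quad
 X_4=\ell+(t-x)(t-x').
\]
Then $J(H)=\frac1q\log q$ and $I_H(3;4)=\frac{q-1}{q}\log2$.
\end{lemma}

\begin{proof}
Each $X_i$ is uniform on a set of size $q^2$. For $j\in\{3,4\}$, the variables $X_j,x,x'$ are independent, and we have $X_1=(x,X_j(x))$ and $X_2=(x',X_j(x'))$. Hence $I(1;2\mid j)=0$.

Given $X_1=(x,y)$, let $\sigma$ be the slope of $\ell$. Then
\[
 X_3=y+\sigma(t-x),\qquad X_4=y+(\sigma+x-x')(t-x)+(t-x)^2.
\]
The pair $(\sigma,\sigma+x-x')$ is conditionally uniform on $\F_q^2$, so $I(3;4\mid1)=0$. By symmetry, $I(3;4\mid2)=0$.

Given $x$ and $x'$, the pair $(\ell(x),\ell(x'))$ is uniform on $q^2$ values if $x\neq x'$, and on $q$ values otherwise. Thus $H(12)=(4-\frac1q)\log q$ and $I(1;2)=\frac1q\log q$. Finally, knowing $(X_3,X_4)$ is equivalent to knowing $\ell$ and the multiset $\{x,x'\}$. Hence $H(34)=4\log q-\frac{q-1}q\log2$, which gives the value of $I(3;4)$.
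\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $h=h_\Sigma$, Lemmas~\ref{lem:two} and \ref{lem:ingleton} give
\begin{align*}
 I(3;4)\leq{}&\tfrac73\bigl(I(3;4\mid1)+I(3;4\mid2)\bigr)+5I(1;2)\\
 &+4\bigl(I(1;2\mid3)+I(1;2\mid4)\bigr).
\end{align*}
All terms are nonnegative, so the right side is at most $5J(h_\Sigma)$. In Lemma~\ref{lem:parabola}, the quotient $I_H(3;4)/J(H)$ equals $(q-1)/\log_2q$. It is $31/5$ for $q=32$, and it tends to infinity with $q$.
\end{proof}

\subsection{Linear codes}

Fix a prime $p$, and put $k=p+1$ and $n=2k+1$. Let $X_1,\ldots,X_k$ be independent and uniform on $\F_p$, and define
\[
 X_n=X_1+\cdots+X_k,\qquad X_{k+i}=X_n-X_i\quad(i\in[k]).
\]
We denote the entropy function of these $n$ variables by $H_p$. For $p=2$, it is $\log2$ times the rank function of the Fano matroid. Put
\[
 Y=\{k+1,\ldots,2k\},\qquad L_i=([k]\setminus\{i\})\cup\{k+i\}\quad(i\in[k]),
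\]
and let $\cU$ consist of $[k]$ and the pairs $\{i,k+i\}$ for $i\in[k]$. We use the balanced functional
\[
 \Phi(h)=I_h(n;[2k])-\sum_{U\in\cU}I_h(n;[2k]\setminus U\mid U)
          -\sum_{i=1}^kI_h(i;L_i)-I_h(n;Y).
\]

\begin{theorem}\label{thm:fano}
There is a constant $\lambda$, depending only on $p$, such that
\[
 \Phi(h)\leq\lambda\sum_{i<j}I_h(i;j)
\]
for every $h\in\cG_n$. The function $H_p$ violates this inequality.
\end{theorem}

We first prove a bound that depends on the size of the matrix. It is a metric version of the linear rank inequalities that depend on the characteristic, which go back to \cite{BKL,DFZ}. Ellipsoids replace subspaces, and the parallel sum $A:B=(A^{-1}+B^{-1})^{-1}$ of Anderson and Duffin \cite{AD} replaces intersection.

\begin{lemma}\label{lem:exponential}
There is a constant $C$, depending only on $p$, such that $\Phi(h_\Sigma)\leq CN$ for every $\Sigma\in\cP(n)$ of size $N$.
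\end{lemma}

\begin{proof}
All constants in this proof, including implied ones, depend only on $p$. We may assume that the diagonal blocks of $\Sigma$ are identity matrices. For $\varepsilon>0$, put $Q_S=\varepsilon\Id+\sum_{i\in S}P_i$ and $g(S)=\log\det Q_S$. The nonzero eigenvalues of $\sum_{i\in S}P_i$ are the eigenvalues of $\Sigma[S]$, so
\[
 g(S)=\log\det(\Sigma[S]+\varepsilon\Id)+(N-m_S)\log\varepsilon.
\]
Hence $\Phi(g)\to\Phi(h_\Sigma)$ as $\varepsilon\to0$, and it suffices to bound $\Phi(g)$. Below, $I$ means $I_g$.

For positive definite $N\times N$ matrices, define
\begin{align*}
 d(A,B)&=\log\det(A+B)-\log\det B\\
 &=\log\det(\Id+B^{-1/2}AB^{-1/2})=\log\det(\Id+A^{1/2}B^{-1}A^{1/2}).
\end{align*}
In the semidefinite order, $d$ increases with $A$ and decreases with $B$. If $A\leq cB$, then $d(A,B)\leq N\log(1+c)$. We also have
\begin{equation}\label{eq:d}
\begin{aligned}
 d(A+A',B)&\leq d(A,B)+d(A',B),\\
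 d(A,B:B')&\leq d(A,B)+d(A,B'),\\
 d(A,B)&\leq d(A,A')+d(A',B).
\end{aligned}
\end{equation}
The first two lines follow from $\det(\Id+Z+Z')\leq\det(\Id+Z)\det(\Id+Z')$ for positive semidefinite $Z,Z'$. The third follows from $d(A,B)\leq d(A+A',B)=d(A,A'+B)+d(A',B)$.

For disjoint $S,T,U$, the matrix $A=Q_{SU}:Q_{TU}$ satisfies $A\geq Q_U/2$, so $A\leq A+Q_U\leq3A$. Moreover,
\[
 \det A=\frac{\det Q_{SU}\det Q_{TU}}{\det(Q_{SU}+Q_{TU})},\qquad
 Q_{STU}\leq Q_{SU}+Q_{TU}\leq2Q_{STU}.
\]
It follows that
\begin{equation}\label{eq:dI}
 d(Q_{SU}:Q_{TU},\,Q_U)=I(S;T\mid U)+O(N).
\end{equation}

Let $W$ be the parallel sum of the matrices $Q_U$ with $U\in\cU$. Put $F_i=Q_i:Q_{L_i}$ and $W'=Q_Y+F_1+\cdots+F_k$. We claim that $W\leq cW'$ for a constant $c$.

Write $v\prec A$ if $v^{\mathsf T}A^{-1}v=O(1)$. If $v\prec A+B$, then $v$ is the sum of the vectors $A(A+B)^{-1}v\prec A$ and $B(A+B)^{-1}v\prec B$. Now suppose that $v^{\mathsf T}W^{-1}v\leq1$. Then $v\prec Q_U$ for every $U\in\cU$. Since $Q_U\leq\sum_{i\in U}Q_i$, we can write
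\[
 v=a_1+\cdots+a_k,\qquad v=b_i+b_{k+i}\quad(i\in[k]),
\]
with $a_j\prec Q_j$ and $b_j\prec Q_j$. The identity $a_i-b_i=b_{k+i}-\sum_{j\neq i}a_j$ shows that $a_i-b_i\prec Q_i$ and $a_i-b_i\prec Q_{L_i}$. Thus $a_i-b_i\prec F_i$. Summing the expressions for $v$ gives
\[
 (k-1)v=\sum_{i=1}^kb_{k+i}-\sum_{i=1}^k(a_i-b_i).
\]
Over $\R$ we can divide by $k-1=p$. Hence $v\prec W'$, which proves the claim.

Put $M=Q_n:Q_{[2k]}$. For $U\in\cU$, we have $M\leq Q_{U\cup\{n\}}:Q_{[2k]}$. From \eqref{eq:d}, \eqref{eq:dI}, and the claim, we obtain
\begin{align*}
 d(M,Q_Y)&\leq d(M,W)+d(W,W')+d(W',Q_Y)\\
 &\leq\sum_{U\in\cU}d(M,Q_U)+\sum_{i=1}^kd(F_i,Q_\varnothing)+O(N)\\
 &\leq\sum_{U\in\cU}I(n;[2k]\setminus U\mid U)+\sum_{i=1}^kI(i;L_i)+O(N).
\end{align*}
Since $M\leq Q_n$, the same rules give
\begin{align*}
 I(n;[2k])&=d(M,Q_\varnothing)+O(N)\\
 &\leq d(M,Q_n:Q_Y)+d(Q_n:Q_Y,\,Q_\varnothing)+O(N)\\
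 &\leq d(M,Q_Y)+I(n;Y)+O(N).
\end{align*}
The last two displays together prove $\Phi(g)\leq CN$.
\end{proof}

The next lemma turns any exponential bound into a bound by $1$, at the cost of a power of the Fischer ratios $D_{ij}/(D_iD_j)$. It holds for every $n$.

\begin{lemma}\label{lem:absorb}
Let $w$ be balanced and $C\geq0$. Suppose that $\langle w,h_\Sigma\rangle\leq CN$ for every $\Sigma\in\cP(n)$ of size $N$. Then every $\Sigma\in\cP(n)$ satisfies
\[
 \langle w,h_\Sigma\rangle\leq
 2\Bigl(n2^{n+1}C+\sum_S|w_S|\Bigr)\sum_{i<j}I_{h_\Sigma}(i;j).
\]
\end{lemma}

\begin{proof}
Again we may assume that the diagonal blocks are identity matrices. Put $\tau=\|\Sigma-\Id\|^2$. By Lemma~\ref{lem:angles}(ii),
\begin{equation}\label{eq:tau}
 \tau=2\sum_{i<j}\|P_iP_j\|^2\leq2\sum_{i<j}I_{h_\Sigma}(i;j).
\end{equation}
For each nonempty $S$, let $Z_S\subseteq\bigoplus_{i\in S}\R^{m_i}$ be spanned by the eigenvectors of $\Sigma[S]$ with eigenvalue less than $1/2$. Each such eigenvalue contributes more than $1/4$ to $\|\Sigma[S]-\Id\|^2$, so $\dim Z_S\leq4\tau$.

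Let $E_i\subseteq\R^{m_i}$ be spanned by the $i$th components of the vectors in the spaces $Z_S$ with $i\in S$. Let $\Sigma'$ be the restriction of the quadratic form $\Sigma$ to $\bigoplus_iE_i$, written in orthonormal bases of the $E_i$. Then $\Sigma'\in\cP(n)$ has size at most $n2^{n+1}\tau$, its diagonal blocks are identity matrices, and $\|\Sigma'-\Id\|^2\leq\tau$.

The space $Z_S$ is invariant under $\Sigma[S]$ and lies in $\bigoplus_{i\in S}E_i$. On its orthogonal complement, the form $\Sigma[S]$ is at least $\frac12\Id$. Therefore $\Sigma[S]$ and $\Sigma'[S]$ have the same eigenvalues below $1/2$, with multiplicities.

Put $\varphi(\mu)=\mu-1-\log\mu$. Each of the two matrices has trace equal to its size, so minus the logarithm of its determinant is the sum of $\varphi$ over its eigenvalues. For $\mu\geq1/2$, one has $0\leq\varphi(\mu)\leq(\mu-1)^2$. In each sum, the eigenvalues that are at least $1/2$ therefore contribute a number in $[0,\tau]$. Thus $|h_\Sigma(S)-h_{\Sigma'}(S)|\leq\tau$, and
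\[
 \langle w,h_\Sigma\rangle\leq\langle w,h_{\Sigma'}\rangle+\tau\sum_S|w_S|
 \leq\Bigl(n2^{n+1}C+\sum_S|w_S|\Bigr)\tau.
\]
Now apply \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
Lemmas~\ref{lem:exponential} and \ref{lem:absorb} prove the inequality for each $h_\Sigma$, and hence on $\cG_n$.

We evaluate both sides at $H_p$. The $n$ linear forms are nonzero and pairwise nonproportional, so every $I(i;j)$ vanishes. For $U\in\cU$, the variable $X_n$ is the sum of the variables indexed by $U$, so $I(n;[2k]\setminus U\mid U)=0$. The forms indexed by $L_i$ do not involve $X_i$, so $I(i;L_i)=0$. In $\F_p$, each form indexed by $Y$ has coefficient sum $k-1=0$, whereas $X_n$ has coefficient sum $1$. Thus $X_n$ is outside their span, and $I(n;Y)=0$. We conclude that $\Phi(H_p)=I(n;[2k])=\log p>0$.
\end{proof}

\section{Extension to more blocks and to quantum states}\label{sec:extension}

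Adding variables preserves both an inequality and its violation.

\begin{lemma}\label{lem:extend}
Let $w\in\BR(m)$, and suppose that the entropy function $H$ of $X_1,\ldots,X_m$ satisfies $\langle w,H\rangle>0$. For $n\geq m$, the extension of $w$ by zero belongs to $\BR(n)\setminus K(n)$, and the entropy function of $X_1,\ldots,X_m,0,\ldots,0$ lies outside $\cG_n$.
\end{lemma}

\begin{proof}
The first $m$ blocks of a matrix in $\cP(n)$ form a matrix in $\cP(m)$, so the extension belongs to $\BR(n)$. Its pairing with the new entropy function is $\langle w,H\rangle>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:codes}]
For $n\leq3$, equality is Proposition~\ref{prop:three}. For $n\geq4$, Theorem~\ref{thm:four} and Lemma~\ref{lem:extend} give \eqref{eq:main} and show that its exponent vector lies outside $K(n)$. Taking $q$ large in Lemma~\ref{lem:parabola} gives a violation for any exponent in place of $5$. Theorem~\ref{thm:codes} follows from Theorem~\ref{thm:fano} and Lemma~\ref{lem:extend}, since $2k+1=2p+3$.
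\end{proof}

Gross and Walter \cite{GW} observed that the R\'enyi entropies of order two of bosonic Gaussian states obey the classical balanced inequalities. For von Neumann entropies, we average logarithms of determinants. Integral representations of this kind are standard; see, for example, \cite{AHP}.

\begin{proof}[Proof of Corollary~\ref{cor:quantum}]
Regarding a complex Hermitian positive definite matrix as a real matrix of twice the size squares each $D_S$. Its function $S\mapsto\log D_S$ therefore belongs to $\cG_n$. Let $s(S)$ be the von Neumann entropy of the parties in $S$, and let $m_S$ now denote their number of modes.

A bosonic Gaussian state has a positive definite covariance matrix $\Gamma$ with $\Gamma+\mathrm i\Omega\geq0$, where the symplectic form $\Omega$ is block diagonal. By \cite{HSH}, $s(S)$ is the sum, over the symplectic eigenvalues $\nu\geq1$ of $\Gamma[S]$, of
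\[
 \tfrac{\nu+1}2\log\tfrac{\nu+1}2-\tfrac{\nu-1}2\log\tfrac{\nu-1}2
 =1-\log2+\frac12\int_0^1\log(\nu^2-t^2)\,dt.
\]
Williamson's normal form gives $\det(\Gamma+\mathrm it\Omega)[S]=\prod_\nu(\nu^2-t^2)$. Hence
\[
 s(S)=(1-\log2)\,m_S+\frac12\int_0^1\log\det(\Gamma+\mathrm it\Omega)[S]\,dt.
\]

A fermionic Gaussian state has a real antisymmetric covariance matrix $\Gamma$ with $\Id+\mathrm i\Gamma\geq0$. By \cite{VLRK}, $s(S)$ is the sum, over the pairs $\pm\nu$ of eigenvalues of $\mathrm i\Gamma[S]$, of the entropy of a coin with bias $(1+\nu)/2$. This entropy equals
\[
 \log2-\sum_{j\geq1}\frac{\nu^{2j}}{2j(2j-1)}
 =\log2+\frac12\int_0^1\log(1-t^2\nu^2)\,\frac{dt}{t^2}.
\]
Hence
\[
 s(S)=m_S\log2+\frac12\int_0^1\log\det(\Id+\mathrm it\Gamma)[S]\,\frac{dt}{t^2}.
\]

In both cases the first term is modular, and the matrix under the integral is Hermitian positive definite for $0<t<1$. Thus $\langle w,s\rangle\leq0$ for every $w\in\BR(n)$, which means that $s\in\cG_n$. Every distribution on a finite set is a diagonal quantum state with the same entropies. For $n\geq4$, Lemma~\ref{lem:parabola} with $q=32$ and Lemma~\ref{lem:extend} therefore give a quantum state whose entropy function lies outside $\cG_n$.
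\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} W.~N. Anderson and R.~J. Duffin, \emph{Series and parallel addition of matrices}, J. Math. Anal. Appl. \textbf{26} (1969).

\bibitem{AHP} K. Audenaert, F. Hiai, and D. Petz, \emph{Strongly subadditive functions}, Acta Math. Hungar. \textbf{128} (2010).

\bibitem{BKL} A. Blasiak, R. Kleinberg, and E. Lubetzky, \emph{Lexicographic products and the power of non-linear network coding}, Proc. IEEE FOCS, 2011.

\bibitem{BB} T. Boege and L. Bouthat, \emph{Sharp inequalities for products of principal minors of positive definite matrices}, arXiv:2606.23632.

\bibitem{Chan} T.~H. Chan, \emph{Balanced information inequalities}, IEEE Trans. Inform. Theory \textbf{49} (2003).

\bibitem{CGY} T.~H. Chan, D. Guo, and R.~W. Yeung, \emph{Entropy functions and determinant inequalities}, Proc. IEEE ISIT, 2012.

\bibitem{CGLWW} D. Chen, B. Gan, I. Liu, Z. Wang, and C. Wu, \emph{Bounded ratios of Lorentzian polynomials II: Quadratic derivatives}, arXiv:2609.07098.

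\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Determinant inequalities via information theory}, SIAM J. Matrix Anal. Appl. \textbf{9} (1988).

\bibitem{DFZ} R. Dougherty, C. Freiling, and K. Zeger, \emph{Characteristic-dependent linear rank inequalities with applications to network coding}, IEEE Trans. Inform. Theory \textbf{61} (2015).

\bibitem{GW} D. Gross and M. Walter, \emph{Stabilizer information inequalities from phase space distributions}, J. Math. Phys. \textbf{54} (2013).

\bibitem{HJ} H.~T. Hall and C.~R. Johnson, \emph{Bounded ratios of products of principal minors of positive definite matrices}, arXiv:0806.2645.

\bibitem{HS} B. Hassibi and S. Shadbakht, \emph{The entropy region for three Gaussian random variables}, Proc. IEEE ISIT, 2008.

\bibitem{HSH} A.~S. Holevo, M. Sohma, and O. Hirota, \emph{Capacity of quantum Gaussian channels}, Phys. Rev. A \textbf{59} (1999).

\bibitem{KR} T. Kaced and A. Romashchenko, \emph{Conditional information inequalities for entropic and almost entropic points}, IEEE Trans. Inform. Theory \textbf{59} (2013).

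\bibitem{MMRV} K. Makarychev, Yu. Makarychev, A. Romashchenko, and N. Vereshchagin, \emph{A new class of non-Shannon-type inequalities for entropies}, Commun. Inf. Syst. \textbf{2} (2002).

\bibitem{Sendov} H. Sendov, \emph{A bounded determinantal ratio for positive definite matrices}, arXiv:2607.27216.

\bibitem{SY} H. Sendov and M. Yuan, \emph{Two absolutely bounded determinantal ratios}, arXiv:2608.04294.

\bibitem{SH} S. Shadbakht and B. Hassibi, \emph{On the entropy region of Gaussian random variables}, arXiv:1112.0061.

\bibitem{VLRK} G. Vidal, J.~I. Latorre, E. Rico, and A. Kitaev, \emph{Entanglement in quantum critical phenomena}, Phys. Rev. Lett. \textbf{90} (2003).

\bibitem{ZY} Z. Zhang and R.~W. Yeung, \emph{On characterization of entropy function via information inequalities}, IEEE Trans. Inform. Theory \textbf{44} (1998).

\end{thebibliography}

\end{document}
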